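\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newcommand{\har}{\!\upharpoonright\!}
\newcommand{\baire}{\omega^\omega}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\cat}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}

\title{Weak selectivity and topological representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Sabok and Zapletal asked whether every tall weakly selective
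  $F_{\sigma\delta}$ ideal on $\omega$ has a topological
  representation. We prove that an analytic weakly selective ideal
  either is countably separated or contains a perfect strongly
  unbounded set. Hence an analytic ideal has a topological
  representation if and only if it is tall, weakly selective and not
  maximal in the Tukey order. It also follows that analytic Fr\'echet
  ideals have exactly three Tukey types. Finally, we answer the
  question in the negative, by constructing a tall weakly selective
  $F_{\sigma\delta}$ ideal which has no topological representation on
  any positive set.
\end{abstract}

\maketitle

\section{Introduction}

Several standard ideals on countable sets are traces of
$\sigma$-ideals. Let $X$ be a separable metrizable space, let
$\mathcal J$ be a proper $\sigma$-ideal on $X$ containing all
singletons and let $D\subseteq X$ be countable and dense. The sets
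$A\subseteq D$ whose closure belongs to $\mathcal J$ form an ideal on
$D$. For instance, the meager sets give the ideal of nowhere dense sets
of rationals, and the null sets give the ideal of sets of rationals with
null closure. An ideal isomorphic to one of this form is said to have a
topological representation. Such ideals originate in the work of Sabok
and Zapletal \cite{SZ} on forcing with $\sigma$-ideals generated by
closed sets.

One would like to recognize these ideals from their combinatorics
alone. The following characterization is available (see Section
\ref{sec:def} for the definitions).

\begin{theorem}[Kwela--Sabok, \cite{KS}]\label{ks}
  An ideal has a topological representation if and only if it is tall
  and countably separated. If such an ideal is analytic, then it is
  $F_{\sigma\delta}$.
\end{theorem}

Countable separation, however, calls for a countable family of test
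sets, and this family is essentially a base of the space one is looking
for. It is natural to ask for a criterion which mentions no such family,
in the way that being a P-ideal characterizes the analytic ideals of the
form $\mathrm{Exh}(\varphi)$ \cite{Sol}. The obvious candidate is weak
selectivity. Every ideal with a topological representation is weakly
selective, and there is a partial converse.

\begin{theorem}[Kwela--Sabok, \cite{KS}]\label{ksint}
  A coanalytic ideal is weakly selective if and only if it is an
  intersection of ideals with topological representations.
\end{theorem}

This leaves the following problem, which goes back to \cite{SZ}. We
state it in the form in which it is listed as open in
\cite[Section 6.2]{Uz}.

\begin{question}[Sabok--Zapletal]
  Does every tall weakly selective $F_{\sigma\delta}$ ideal have a
  topological representation?
\end{question}

We know of no earlier answer. A local version has recently been left
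open by Pelayo G\'omez \cite[Section 3]{Pel}: is every Borel weakly
selective ideal, at least on some positive set, an intersection of
\emph{countably} many ideals with topological representations?

We will show that both questions have negative answers, and we will
identify the missing hypothesis exactly. It is a condition on the
cofinal type. Our main result, Theorem \ref{main}, says that an analytic
weakly selective ideal either is countably separated and
$F_{\sigma\delta}$, or contains a perfect set no infinite subset of
which has union in the ideal. So an analytic ideal has a topological
representation if and only if it is tall, weakly selective and not
maximal in the Tukey order. Tallness is not needed for the dichotomy,
and in Theorem \ref{tukey} we use this to classify the Tukey types of
analytic Fr\'echet ideals. In Theorem \ref{example} we construct a tall
weakly selective $F_{\sigma\delta}$ ideal for which the second
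alternative holds on every positive set.

Dichotomies of a similar shape are known for the neighborhood filters of
Rosenthal compacta and for related classes of Fr\'echet ideals; see
Krawczyk \cite{Kra}, Todor\v cevi\'c \cite{Tod} and Dodos and
Kanellopoulos \cite{DK}. Tall ideals, which are our main concern, are
never Fr\'echet. For arbitrary analytic ideals, M\'atrai \cite{Mat}
showed that ZFC does not provide definable witnesses of Tukey
maximality. Theorem \ref{main} provides them for weakly selective ideals.

Our method comes from Sabok's analysis of the Stepr\=ans forcing
\cite{Sab}. There a positive set is pruned to a wide tree, in which
limit nodes are accumulated by infinitely many other successors. Then a
fusion of Cohen conditions, all of whose branches are generic over a
countable elementary submodel, turns this accumulation into a copy of
Pawlikowski's function. (Sabok credits the idea of considering wide sets
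to Solecki.) We carry out these two steps on the space of codes for the
members of an ideal. Our example also uses a device from \cite{Sab}: an
obstruction is made to survive shrinking by passing to a countable power
and applying the Baire category theorem. Two other ingredients have
familiar ancestors. The rank argument in Lemma \ref{widetrap} is of the
kind used in dichotomies for Hechler and Laver trees \cite{Mil}. Lemma
\ref{cover} is modelled on the proofs that analytic $\sigma$-ideals of
compact sets are $G_\delta$ \cite{KLW} and that analytic basic orders are
Polish \cite{ST}.

\section{Definitions and notation}\label{sec:def}

An ideal is a family $I$ of subsets of a countably infinite set, by
default $\omega$, which is closed under subsets and finite unions,
contains all finite sets and does not contain the whole set. Sets outside
$I$ are called positive. For a positive $Y$ we write $I\har Y$ for the
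ideal $I\cap\cP(Y)$ on $Y$. We identify $\cP(\omega)$ with the Cantor
space. A perfect set is a nonempty closed set without isolated points.

An ideal $I$ is \emph{tall} if every infinite set has an infinite subset
in $I$. It is \emph{Fr\'echet} if every positive set has an infinite
subset none of whose infinite subsets is in $I$. It is \emph{weakly
selective} if for every partition of a positive set $B$ into members of
$I$ there is a positive $H\subseteq B$ meeting each piece in at most one
point. Clearly, Fr\'echet ideals are weakly selective.

We say that $I$ is \emph{countably separated} if there is a countable
family $\cR$ such that for every $A\in I$ and every positive $B$ there is
$R\in\cR$ with
$$A\subseteq R\quad\mbox{and}\quad B\setminus R\notin I.$$
This is the definition of \cite{KS}, written for the complements of the
test sets. Any larger countable family will do as well, so $\cR$ may be
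taken to be an algebra of sets. Note that an intersection of countably
many countably separated ideals is countably separated.

A family $\mathcal F\subseteq I$ is \emph{strongly unbounded} if the
union of each of its infinite subfamilies is positive (cf. \cite{LV}).
For directed sets $P$ and $Q$ we write $P\leq_T Q$ if some map from $P$
to $Q$ sends unbounded sets to unbounded sets. If also $Q\leq_T P$, then
$P$ and $Q$ are Tukey equivalent. Ideals are ordered by inclusion. Every
directed set of size at most $\cont$ is Tukey below $[\cont]^{<\omega}$.
An ideal is Tukey equivalent to $[\cont]^{<\omega}$ if and only if it has
a strongly unbounded subset of size $\cont$, and then we call it
\emph{Tukey maximal}.

\begin{lemma}\label{easy}
  A countably separated ideal is weakly selective and has no uncountable
  strongly unbounded subset.
\end{lemma}
\begin{proof}
  Let a countable algebra $\cR$ witness that $I$ is countably separated.
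  Suppose that a positive set $B$ is partitioned into members of $I$.
  Every positive set of the form $B\setminus R$, $R\in\cR$, meets
  infinitely many pieces. So there is $H\subseteq B$ which meets all
  these sets and has at most one point in each piece. By the choice of
  $\cR$, the set $H$ is positive. (This part is known, see
  \cite[Section 6.2]{Uz}.)

  Now let $\mathcal F\subseteq I$ be uncountable. There is
  $A\in\mathcal F$ such that every $R\in\cR$ containing $A$ contains
  infinitely many members of $\mathcal F$, since only countably many
  members fail to have this property. Let $R_0\supseteq
  R_1\supseteq\ldots$ be members of $\cR$ containing $A$ such that every
  member of $\cR$ containing $A$ contains some $R_k$. Choose distinct
  $A_k\in\mathcal F$ with $A_k\subseteq R_k$ and put $B=\bigcup_k A_k$.
  Then $B\setminus R_k\subseteq\bigcup_{j<k}A_j\in I$ for each $k$. Hence
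  $B\in I$.
\end{proof}

By a tree of finite sets we mean a nonempty $T\subseteq[\omega]^{<\omega}$
closed under initial segments. For $t\in T$ let $\suc_T(t)$ be the set of
all $y$ greater than every element of $t$ such that $t\cup\{y\}\in T$. A
branch of $T$ is an infinite set all of whose finite initial segments are
in $T$. We will use weak selectivity through the following standard fact,
which goes back to Grigorieff \cite{Gri}.

\begin{lemma}\label{branch}
  Let $I$ be weakly selective, let $B$ be positive and let $T$ be a tree
  of finite sets such that $B\setminus\suc_T(t)\in I$ for all $t\in T$.
  Then $T$ has a positive branch.
\end{lemma}
\begin{proof}
  Partition $B$ into members of $I$ so that each of the countably many
  sets $B\setminus\suc_T(t)$ is covered by finitely many pieces. Let
  $B_1$ be a positive selector. For each $t\in T$ there is
  $g(t)\in\omega$ with $B_1\setminus g(t)\subseteq\suc_T(t)$. Choose
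  $n_0<n_1<\ldots$ so that $n_0\geq g(\emptyset)$ and $n_{k+1}\geq g(t)$
  for all $t\in T$ with $t\subseteq n_k$. Take a positive
  $B_2\subseteq B_1\setminus n_0$ with at most one point in each interval
  $[n_k,n_{k+1})$. Split $B_2$ in two according to the parity of $k$, and
  let $H$ be a positive half.

  We have $H\subseteq\suc_T(\emptyset)$. If $t\in T$ is an initial
  segment of $H$ with $\max t\in[n_k,n_{k+1})$, then $H\setminus
  t\subseteq B_1\setminus n_{k+2}\subseteq\suc_T(t)$. By induction, $H$
  is a branch of $T$.
\end{proof}

For $\sigma\in\omega^{<\omega}$ we write $[\sigma]$ for the set of
$x\in\baire$ extending $\sigma$. If $Z\subseteq\baire$ is closed, then a
\emph{basic subset} of $Z$ is a nonempty set of the form $Z\cap[\tau]$.

\section{Characterization of countably separated ideals}

\begin{theorem}\label{main}
  Let $I$ be an analytic weakly selective ideal. Then exactly one of the
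  following holds:
  \begin{enumerate}
  \item[(i)] $I$ is countably separated and $F_{\sigma\delta}$,
  \item[(ii)] $I$ contains a perfect strongly unbounded set.
  \end{enumerate}
\end{theorem}

Throughout this section $I$ is an analytic ideal and
$\pi:\baire\rightarrow\cP(\omega)$ is a fixed continuous function with
range $I$. For $\sigma\in\omega^{<\omega}$ and $C\subseteq\baire$ put
$$I_\sigma=\{A:\exists x\in[\sigma]\ \ A\subseteq\pi(x)\},\qquad
S(C)=\bigcup_{w\in C}\pi(w).$$
Each $I_\sigma$ is closed under subsets, $I_\emptyset=I$ and
$I_\sigma=\bigcup_n I_{\sigma\cat n}$. The continuity of $\pi$ implies
that for every $x\in\baire$
\begin{equation}\label{limit}
  \mbox{if } u_0\subseteq u_1\subseteq\ldots\mbox{ and }
  u_k\in I_{x\upharpoonright k}\mbox{ for all }k,\mbox{ then }
  \bigcup_k u_k\subseteq\pi(x).
\end{equation}
Indeed, a point of $u_j$ belongs to $\pi(x_k)$, $k\geq j$, for some
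sequence $x_k$ converging to $x$.

The following notion takes over the role of the limit nodes in the wide
trees of \cite{Sab}.

\begin{definition}
  Let $Z\subseteq\baire$ be perfect and let $z\in Z$. A \emph{fan} at $z$
  is a sequence of pairs $(C_m,F_m)$, $m<\omega$, such that
  \begin{itemize}
  \item $C_m$ is a basic subset of $Z$ and
    $C_m\subseteq[z\har m]\setminus\{z\}$,
  \item $F_m$ is finite and $F_m\subseteq\pi(w)$ for all $w\in C_m$,
  \item for each $x\in\baire$ there are only finitely many $m$ with
    $F_m\subseteq\pi(x)$.
  \end{itemize}
  The point $z$ is \emph{wide} in $Z$ if there is a fan at $z$.
\end{definition}

A point can fail to be wide only if $Z$ carries the following structure.

\begin{definition}
  Let $\Sigma_0$ be the set of all pairs $(\sigma,u)$ with
  $\sigma\in\omega^{<\omega}$, $u$ finite and $u\in I_\sigma$. A
  \emph{trap} in a perfect set $Z$ is a sequence $C_m$, $m<\omega$, of
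  basic subsets of $Z$ together with a set $\Sigma\subseteq\Sigma_0$
  such that
  \begin{itemize}
  \item $(\emptyset,\emptyset)\in\Sigma$,
  \item for each $(\sigma,u)\in\Sigma$ there are $n,l<\omega$ such that
    $(\sigma\cat n,u\cup\{y\})\in\Sigma$ for all
    $y\in\bigcup_{m\geq l}S(C_m)$.
  \end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
  The alternatives exclude each other by Lemma \ref{easy}. If some
  perfect subset of $\baire$ has no trap, then (ii) holds by Proposition
  \ref{perfect} below. Otherwise (i) holds by Proposition
  \ref{separated}.
\end{proof}

\begin{lemma}\label{widetrap}
  If a perfect set $Z$ has no trap, then every point of $Z$ is wide.
\end{lemma}

The proof uses only that $\pi$ is continuous, and not that its range is
an ideal. This will allow us to apply the lemma in a generic extension.

\begin{proof}
  Fix $z\in Z$. Let $\cW$ be an ultrafilter on $Z$ which contains all
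  neighborhoods of $z$ and all dense open subsets of $Z$. Then
  $Z\setminus\{z\}\in\cW$. Moreover, if a closed set is in $\cW$, then so
  is its interior in $Z$.

  For $\Gamma\subseteq\Sigma_0$, $(\sigma,u)\in\Sigma_0$ and $n<\omega$
  put
  $$W_\Gamma(\sigma,u,n)=\{w\in Z:\forall y\in\pi(w)\ \
  (\sigma\cat n,u\cup\{y\})\in\Gamma\}.$$
  This set is closed, because $\{w:y\in\pi(w)\}$ is clopen for each $y$.
  Starting from $\Sigma_0$, define
  $$\Sigma_{\xi+1}=\{(\sigma,u)\in\Sigma_\xi:\exists n\ \
  W_{\Sigma_\xi}(\sigma,u,n)\in\cW\},$$
  and take intersections at limit stages. The sequence stabilizes at some
  set $\Sigma$.

  Suppose that $(\emptyset,\emptyset)\in\Sigma$. For each
  $(\sigma,u)\in\Sigma$ choose $n$ with $W_\Sigma(\sigma,u,n)\in\cW$, and
  list the interiors of the chosen sets as $O_0,O_1,\ldots$. They all
  belong to $\cW$, so there are basic sets $C_m\subseteq
  O_0\cap\ldots\cap O_m$. These sets together with $\Sigma$ form a trap,
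  contrary to the assumption.

  Thus $(\emptyset,\emptyset)\in\Sigma_0\setminus\Sigma$. The rank of a
  pair in $\Sigma_0\setminus\Sigma$ is the ordinal $\xi$ for which the
  pair lies in $\Sigma_\xi\setminus\Sigma_{\xi+1}$. Enumerate as
  $(\sigma_i,u_i,n_i)$, $i<\omega$, all triples with
  $(\sigma_i,u_i)\in\Sigma_0\setminus\Sigma$ and $n_i<\omega$. Let
  $\xi_i$ be the rank of $(\sigma_i,u_i)$. None of the sets
  $W_{\Sigma_{\xi_i}}(\sigma_i,u_i,n_i)$ is in $\cW$. So for each $m$ we
  can pick a point $w_m\in Z\cap[z\har m]$, different from $z$, which
  lies outside these sets for all $i\leq m$. Choose a finite
  $F_m\subseteq\pi(w_m)$ such that
  \begin{equation}\label{drop}
    \forall i\leq m\ \ \exists y\in F_m\quad
    (\sigma_i\cat n_i,u_i\cup\{y\})\notin\Sigma_{\xi_i}.
  \end{equation}
  By continuity, $w_m$ has a basic neighborhood
  $C_m\subseteq[z\har m]\setminus\{z\}$ such that $F_m\subseteq\pi(w)$
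  for all $w\in C_m$.

  It remains to check the last condition in the definition of a fan.
  Suppose that $F_m\subseteq\pi(x)$ for infinitely many $m$. Consider the
  pairs $(\sigma,u)\in\Sigma_0\setminus\Sigma$ with $\sigma\subseteq x$
  and $u\subseteq\pi(x)$. The pair $(\emptyset,\emptyset)$ is one of
  them, so we can take one of least rank. Let $i$ be the index of the
  triple $(\sigma,u,x(|\sigma|))$ and take $m\geq i$ with
  $F_m\subseteq\pi(x)$. For $y$ given by (\ref{drop}), the pair
  $(\sigma\cat x(|\sigma|),u\cup\{y\})$ is in $\Sigma_0$, as witnessed by
  $x$, but not in $\Sigma_{\xi_i}$. So it is one of the pairs under
  consideration and it has smaller rank, a contradiction.
\end{proof}

\begin{proposition}\label{perfect}
  If some perfect set $Z\subseteq\baire$ has no trap, then $I$ contains
  a perfect strongly unbounded set.
\end{proposition}
\begin{proof}
  Code $Z$ by its tree. Code $\pi$ by recording, for each $\tau$ and $y$,
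  whether $y\in\pi(x)$ for all $x\in[\tau]$ and whether $y\notin\pi(x)$
  for all $x\in[\tau]$. For finite $u$ and basic $C$, the relations
  $u\in I_\sigma$, $y\in S(C)$ and $\forall w\in C\ u\subseteq\pi(w)$ are
  arithmetical in these codes. Therefore ``$Z$ has a trap'' is a
  $\Sigma^1_1$ statement and ``$\phi$ is a fan at $z$'' is a $\Pi^1_1$
  statement. By Mostowski's absoluteness theorem (see \cite{Jech}), both
  are absolute for transitive models containing the parameters.

  Let $\C$ be the Cohen forcing of basic subsets of $Z$ ordered by
  inclusion, and let $\dot z$ be the name for the generic point of $Z$.
  In the $\C$-extension $Z$ has no trap. By Lemma \ref{widetrap} there is
  a name $\dot\phi$ which is forced to be a fan at $\dot z$.

  Let $M$ be a countable elementary submodel of a large enough $H_\kappa$
  containing the codes and $\dot\phi$. Let $\cD_n$, $n<\omega$, list the
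  dense open subsets of $\C$ which lie in $M$. Call $z\in Z$ generic if
  for each $n$ it belongs to a member of $\cD_n$. If $z$ is generic, then
  $\dot\phi$ evaluates to a sequence $(C^z_m,F^z_m)$, $m<\omega$. This
  sequence is a fan at $z$ in the extension of the transitive collapse of
  $M$, and hence it is a fan at $z$ in $V$. Each of its terms is decided
  by a basic neighborhood of $z$.

  We construct, for $s\in2^{<\omega}$, basic sets $U_s$ and $C_s$, finite
  sets $F_s$ and numbers $m_s\geq|s|$ such that
  \begin{enumerate}
  \item[(a)] $U_s\in\cD_{|s|}$ and $U_s\subseteq[\tau]$ for some $\tau$
    of length $|s|$,
  \item[(b)] $U_{s\cat0}$ and $U_{s\cat1}$ are disjoint subsets of $U_s$,
  \item[(c)] $U_{s\cat0}$ forces that the $m_s$-th term of $\dot\phi$ is
    $(C_s,F_s)$,
  \item[(d)] $F_s\subseteq\pi(w)$ for all $w\in U_{s\cat1}$.
  \end{enumerate}
  Let $U_\emptyset$ be any member of $\cD_0$. Given $U_s$, pick a generic
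  $z\in U_s$ and $m_s\geq|s|$ so large that $C^z_{m_s}\subseteq U_s$. Put
  $(C_s,F_s)=(C^z_{m_s},F^z_{m_s})$. Since $z\notin C_s$, a small enough
  basic neighborhood $U_{s\cat0}\subseteq U_s\setminus C_s$ of $z$
  satisfies (a) and (c). Let $U_{s\cat1}$ be any basic subset of $C_s$
  satisfying (a). This ends the construction.

  For $\alpha\in2^\omega$ let $z_\alpha$ be the unique point of
  $\bigcap_nU_{\alpha\upharpoonright n}$. Every $z_\alpha$ is generic,
  and the map $\alpha\mapsto z_\alpha$ is continuous.

  \begin{claim}
    If $\alpha_0,\alpha_1,\ldots$ is strictly decreasing in the
    lexicographic order, then $\bigcup_k\pi(z_{\alpha_k})$ is positive.
  \end{claim}
  \begin{proof}
    The sequence converges to some $\alpha$ which is smaller than all its
    terms. So there are $s_k$ with $s_k\cat0\subseteq\alpha$,
    $s_k\cat1\subseteq\alpha_k$ and $|s_k|\rightarrow\infty$. By (c) and
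    (d),
    $$F^{z_\alpha}_{m_{s_k}}=F_{s_k}\subseteq\pi(z_{\alpha_k}).$$
    As $m_{s_k}\rightarrow\infty$, the union contains $F^{z_\alpha}_m$
    for infinitely many $m$. By the definition of a fan, it is not in the
    range of $\pi$.
  \end{proof}

  To handle increasing sequences, let $\bar\alpha(n)=1-\alpha(n)$ and put
  $$A_\alpha=\pi(z_\alpha)\cup\pi(z_{\bar\alpha})\in I.$$
  Every infinite $E\subseteq2^\omega$ contains a strictly monotone
  sequence, and the map $\alpha\mapsto\bar\alpha$ reverses the order. By
  the Claim, $\bigcup_{\alpha\in E}A_\alpha$ is positive. In particular,
  the continuous map $\alpha\mapsto A_\alpha$ is finite-to-one. So its
  range is a perfect strongly unbounded subset of $I$.
\end{proof}

We turn to the other case. Weak selectivity allows us to use a trap to
form infinite unions inside $I$.

\begin{lemma}\label{union}
  Assume that $I$ is weakly selective and that $C_m$, $m<\omega$,
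  together with $\Sigma$ form a trap. If $Y_m\in I$ and
  $Y_m\subseteq S(C_m)$ for each $m$, then $\bigcup_mY_m\in I$.
\end{lemma}
\begin{proof}
  We define a tree $T$ of finite sets and sequences $\sigma_t$, $t\in T$,
  such that $(\sigma_t,t)\in\Sigma$. Begin with $\emptyset\in T$ and
  $\sigma_\emptyset=\emptyset$. Given $t\in T$, take $n$ and $l$ for
  $(\sigma_t,t)$ as in the definition of a trap. Let $\suc_T(t)$ consist
  of all $y\in\bigcup_{m\geq l}S(C_m)$ lying above $t$, and for such $y$
  put $\sigma_{t\cup\{y\}}=\sigma_t\cat n$.

  By (\ref{limit}), every branch of $T$ is in $I$. Let $B=\bigcup_mY_m$.
  For $t$ and $l$ as above, $B\setminus\suc_T(t)$ is covered by
  $\bigcup_{m<l}Y_m$ and a finite set, so it is in $I$. By Lemma
  \ref{branch}, $B$ cannot be positive.
\end{proof}

\begin{definition}
  Let $\sigma\in\omega^{<\omega}$, let $u$ be finite and let
  $N\subseteq\omega$. The triple $(\sigma,u,N)$ is \emph{full} if
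  $u\cup Y\in I_\sigma$ for every $Y\in I$ with $Y\subseteq N$.
\end{definition}

The triple $(\emptyset,\emptyset,\omega)$ is full. If $(\sigma,u,N)$ is
full, then $u\in I_\sigma$, and $(\sigma,u\cup\{y\},N)$ is full for every
$y\in N$.

\begin{lemma}\label{cover}
  Assume that $I$ is weakly selective and that every perfect subset of
  $\baire$ has a trap. Then for each full triple $(\sigma,u,N)$ there is
  a countable family $\cR(\sigma,u,N)$ such that
  \begin{itemize}
  \item every member of $I$ is contained in some $R\in\cR(\sigma,u,N)$,
  \item for each $R\in\cR(\sigma,u,N)$ there is $n$ such that
    $(\sigma\cat n,u,N\cap R)$ is full.
  \end{itemize}
\end{lemma}
\begin{proof}
  Call $R\subseteq\omega$ good if $(\sigma\cat n,u,N\cap R)$ is full for
  some $n$. Every $R\in I$ is good. Indeed, $u\cup(N\cap R)$ is in
  $I_\sigma$, so it is in some $I_{\sigma\cat n}$, and so are its
  subsets.

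  We perform a Cantor--Bendixson analysis. Let $Z_0=\baire$. To obtain
  $Z_{\xi+1}$, remove from $Z_\xi$ all basic subsets $C$ of $Z_\xi$ for
  which $S(C)$ is good. At limit stages take intersections. This
  decreasing sequence of closed sets stabilizes at a countable stage, at
  some set $Z$. Let $\cR(\sigma,u,N)$ consist of the sets $S(C)$ for all
  removed $C$. It is a countable family of good sets, and for $x\notin Z$
  one of them contains $\pi(x)$. So it is enough to show that $Z$ is
  empty.

  Suppose not. For no basic subset $C$ of $Z$ is $S(C)$ good. Since
  $S(\{z\})=\pi(z)$ is always good, $Z$ has no isolated points. So $Z$
  has a trap, with sets $C_m$. For each $m$ the triple
  $(\sigma\cat m,u,N\cap S(C_m))$ is not full. Choose $Y_m\in I$ with
  $$Y_m\subseteq N\cap S(C_m)\quad\mbox{and}\quad
  u\cup Y_m\notin I_{\sigma\cat m}.$$
  By Lemma \ref{union}, the set $Y=\bigcup_mY_m$ is in $I$. As
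  $Y\subseteq N$, we get $u\cup Y\in I_\sigma$. Hence
  $u\cup Y\in I_{\sigma\cat m}$ for some $m$, which contradicts the
  choice of $Y_m$.
\end{proof}

\begin{proposition}\label{separated}
  If $I$ is weakly selective and every perfect subset of $\baire$ has a
  trap, then $I$ is countably separated and $F_{\sigma\delta}$.
\end{proposition}
\begin{proof}
  Fix the families given by Lemma \ref{cover}. By a closing-off argument
  there is a countable algebra $\cR$ of subsets of $\omega$ which
  includes $\cR(\sigma,u,N)$ whenever $(\sigma,u,N)$ is full and
  $N\in\cR$. We show that $\cR$ witnesses countable separation.

  Fix $A\in I$. We define a tree $T$ of finite sets and, for $t\in T$,
  full triples $(\sigma_t,t,N_t)$ with $A\subseteq N_t\in\cR$. Begin with
  $(\emptyset,\emptyset,\omega)$. Given $t\in T$, let $\suc_T(t)$ consist
  of all $y\in N_t$ lying above $t$. For such $y$ the triple
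  $(\sigma_t,t\cup\{y\},N_t)$ is full. Choose
  $R\in\cR(\sigma_t,t\cup\{y\},N_t)$ containing $A$, and $n$ such that
  $(\sigma_t\cat n,t\cup\{y\},N_t\cap R)$ is full. Assign the latter
  triple to $t\cup\{y\}$.

  Since $t\in I_{\sigma_t}$ for all $t\in T$, every branch of $T$ is in
  $I$ by (\ref{limit}). Let $B$ be positive. By Lemma \ref{branch} there
  is $t\in T$ with $B\setminus\suc_T(t)\notin I$. Then
  $B\setminus N_t\notin I$, while $A\subseteq N_t\in\cR$, as required.

  To compute the complexity, consider for each full triple
  $(\sigma,\emptyset,N)$ with $N\in\cR$ the following $F_\sigma$
  condition on $A\subseteq\omega$:
  $$A\not\subseteq N\quad\mbox{or}\quad
  \exists R\in\cR(\sigma,\emptyset,N)\ \ A\subseteq R.$$
  There are countably many such conditions, and every member of $I$
  satisfies them all. Conversely, let $A$ satisfy them all. Starting from
  $(\emptyset,\emptyset,\omega)$, we find by recursion $x\in\baire$ and
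  sets $N_k\in\cR$ such that $A\subseteq N_k$ and
  $(x\har k,\emptyset,N_k)$ is full. Then
  $A\cap k\in I_{x\upharpoonright k}$ for all $k$, so $A\in I$ by
  (\ref{limit}). Thus $I$ is $F_{\sigma\delta}$.
\end{proof}

Theorems \ref{ks} and \ref{main} together with Lemma \ref{easy} give the
promised characterization.

\begin{corollary}\label{char}
  For an analytic ideal $I$ the following are equivalent:
  \begin{enumerate}
  \item[(a)] $I$ has a topological representation,
  \item[(b)] $I$ is tall and weakly selective, and every uncountable
    subfamily of $I$ has an infinite subfamily whose union is in $I$,
  \item[(c)] $I$ is tall, weakly selective and not Tukey maximal.
  \end{enumerate}
\end{corollary}

\begin{remark}
  Weak selectivity cannot be omitted from Theorem \ref{main} or Corollary
  \ref{char}. Consider the tall ideal of sets $A$ with
  $\mu(A)=\sum_{n\in A}1/(n+1)<\infty$. It is separable in the metric
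  $\mu(A\triangle B)$. So each uncountable subfamily contains a set $A$
  and distinct sets $A_k$ with $\mu(A_k\triangle A)<2^{-k}$, and then
  $\bigcup_kA_k$ is in the ideal. On the other hand, the intervals
  $[2^n,2^{n+1})$ have no positive selector, so the ideal is not
  countably separated.
\end{remark}

\section{Connections with the Tukey order}

Theorem \ref{main} reduces the study of cofinal types of analytic weakly
selective ideals to the much better understood case of $\sigma$-ideals of
compact sets. For a metrizable space $G$ let $\cK(G)$ be the family of its
compact subsets, ordered by inclusion and carrying the Vietoris topology.
A family $\cK\subseteq\cK(G)$ is a $\sigma$-ideal of compact sets if it
contains every compact set which is covered by countably many of its
members. We will use two known results.
\begin{itemize}
\item If $G$ is compact, then every analytic $\sigma$-ideal of compact
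  subsets of $G$ is $G_\delta$ (Kechris, Louveau and Woodin \cite{KLW}).
\item If $G$ is Polish and not compact, then $\cK(G)$ is Tukey equivalent
  to $\omega$ or to $\baire$ with the coordinatewise order (Fremlin
  \cite{Fre}).
\end{itemize}
The passage from a separating family to a $\sigma$-ideal in the next proof
is essentially that of \cite{KS}. We give the details because our ideals
need not be tall.

\begin{theorem}\label{tukey}
  An analytic weakly selective ideal is either Tukey maximal or Tukey
  equivalent to a $G_\delta$ $\sigma$-ideal of compact subsets of a
  compact metrizable space. An analytic Fr\'echet ideal is Tukey
  equivalent to $\omega$, $\baire$ or $[\cont]^{<\omega}$.
\end{theorem}
\begin{proof}
  Let $I$ be analytic, weakly selective and not Tukey maximal. By Theorem
  \ref{main} it is countably separated by a countable algebra $\cR$,
  which we may assume to contain the finite sets. The Stone space $X$ of
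  $\cR$ is compact and metrizable, and it contains $\omega$ as a dense
  set of isolated points. Its clopen sets are the closures $\overline R$
  for $R\in\cR$. Put
  $$\cK=\{L\in\cK(X):\exists A\in I\ \ L\subseteq\overline A\}.$$
  The map $A\mapsto\overline A$ is an order isomorphism of $I$ onto a
  cofinal subset of $\cK$, so $I$ and $\cK$ are Tukey equivalent. The
  family $\cK$ is analytic, because the relation $L\subseteq\overline A$
  is Borel.

  For each compact $L\subseteq X$ there is $B_L\subseteq\omega$ with
  $L\subseteq\overline{B_L}\subseteq L\cup B_L$. Indeed, for nonempty $L$
  take the union of finite subsets of $\omega$ converging to $L$ in the
  Hausdorff metric. If $L\notin\cK$, then $B_L$ is positive.

  Suppose that $L\notin\cK$ and $L\subseteq\bigcup_n\overline{A_n}$ with
  $A_n\in I$. Using separation repeatedly, find $R_n\in\cR$ such that
  $A_n\subseteq R_n$ and all the sets $B_L\setminus\bigcup_{i\leq n}R_i$
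  are positive. These sets are infinite and decreasing, so their closures
  have a common point $p\in X\setminus\omega$. Then $p\in L$, but
  $p\notin\overline{R_n}$ for each $n$, a contradiction. Hence $\cK$ is a
  $\sigma$-ideal of compact sets, and therefore it is $G_\delta$.

  Assume now that $I$ is Fr\'echet. The set $G=\{p\in X:\{p\}\in\cK\}$ is
  $G_\delta$ in $X$, and $\cK\subseteq\cK(G)$. We claim that equality
  holds. Suppose that $L\subseteq G$ is compact and $L\notin\cK$. Take an
  infinite $B\subseteq B_L$ with no infinite subset in $I$. Shrinking
  $B$, we may assume that it converges to a point $p$, and then $p\in L$.
  So $p\in\overline A$ for some $A\in I$. As $B$ is positive, there is
  $R\in\cR$ such that $A\subseteq R$ and $B\setminus R$ is infinite. But
  $\overline R$ is a neighborhood of $p$, a contradiction. Thus $I$ is
  Tukey equivalent to $\cK(G)$. The Polish space $G$ is not compact,
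  since $I$ has no largest element. Fremlin's theorem finishes the proof.
\end{proof}

All three types occur. They are realized by the ideal of finite sets, the
ideal of subsets of $\omega\times\omega$ with finite vertical sections,
and the ideal on $2^{<\omega}$ generated by the branches.

Recall that a topology on a countable set $X$ is analytic if it is an
analytic subset of $\cP(X)$. The Tukey types of neighborhood filters in
such spaces were studied by Guevara Parra \cite{Gue}, who classified them
for countable analytic $k$-groups. For Fr\'echet spaces we get the
following list, with no group structure assumed.

\begin{corollary}
  The neighborhood filter of a point in a countable Fr\'echet $T_1$ space
  with an analytic topology is Tukey equivalent to $1$, $\omega$,
  $\baire$ or $[\cont]^{<\omega}$.
\end{corollary}
\begin{proof}
  If the point $p$ is isolated, the type is $1$. Otherwise the filter,
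  ordered by reverse inclusion, is isomorphic to the analytic Fr\'echet
  ideal $\{A\subseteq X\setminus\{p\}:p\notin\overline A\}$.
\end{proof}

\section{An ideal without a topological representation on any positive
  set}

It remains to show that the third condition in Corollary \ref{char}(c)
does not follow from the other two. The ideal generated by the branches of
$2^{<\omega}$ is weakly selective and Tukey maximal, but it is not tall.
We will make it tall by adding the sets which, apart from running along
branches, accumulate only to a small closed set. We do this in a countable
power of the Cantor space. Then the positivity of a set is always
witnessed with infinitely many coordinates left free, and the branches in
a free coordinate give a strongly unbounded family.

\begin{theorem}\label{example}
  There is a tall weakly selective $F_{\sigma\delta}$ ideal $I$ such that
  $I\har Y$ is Tukey maximal for every positive $Y$. Consequently, no
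  such restriction has a topological representation or is an intersection
  of countably many ideals with topological representations.
\end{theorem}

Let $X=(2^\omega)^\omega$ and $D=\bigcup_{n\geq1}(2^n)^n$. An element
$d\in(2^n)^n$ is a square matrix of size $|d|=n$ with rows
$d_0,\ldots,d_{n-1}$. We write $d\preceq e$ if $|d|\leq|e|$ and
$d_j\subseteq e_j$ for all $j<|d|$. For $x\in X$ let
$x^{[n]}=(x_j\har n)_{j<n}\in D$. Put
$$[d]=\{x\in X:x^{[|d|]}=d\},\qquad D_d=\{e\in D:d\preceq e\}.$$
For $j<\omega$ and $c\in2^\omega$ let
$$L^j_c=\{p\in D:|p|>j\mbox{ and }p_j\subseteq c\}.$$

\begin{definition}
  We say that $p\in D$ is an \emph{$n$-witness} for $x\in X$ if
  $x^{[n]}\preceq p$ and $p_j\not\subseteq x_j$ for all $j<n$. For
  $Y\subseteq D$ let $Y'$ be the set of all $x\in X$ such that $Y$
  contains an $n$-witness for $x$ for every $n\geq1$.
\end{definition}

If $n\leq n'$, then an $n'$-witness for $x$ is also an $n$-witness for
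$x$. It follows that
$$(Y_0\cup Y_1)'=Y_0'\cup Y_1'\quad\mbox{and}\quad
(Y\cap D_d)'=Y'\cap[d].$$
Also, $D'=X$, and $Y'=\emptyset$ for finite $Y$.

\begin{lemma}\label{deriv}
  The set $Y'$ is closed. It is empty if and only if $Y$ is covered by a
  finite set and finitely many sets $L^j_c$. In particular, the family
  $\{Y:Y'=\emptyset\}$ is $F_\sigma$.
\end{lemma}
\begin{proof}
  Let $x$ be in the closure of $Y'$ and let $n\geq1$. Pick $v\in Y'$ with
  $v^{[n]}=x^{[n]}$. Take $n'\geq n$ such that $v_j\har n'\neq x_j\har n'$
  for each $j<n$ with $v_j\neq x_j$. Then every $n'$-witness for $v$ is
  an $n$-witness for $x$. Hence $x\in Y'$, and $Y'$ is closed.

  For any $x$, the set $L^j_c$ contains no $n$-witness for $x$ once $n$
  is large. If $c=x_j$, it suffices that $n>j$. Otherwise we also need
  $c\har n\neq x_j\har n$. So $(L^j_c)'=\emptyset$, which gives one
  implication. Conversely, let $Y'=\emptyset$. For each $x\in X$ there is
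  $n$ such that
  $$Y\cap D_{x^{[n]}}\subseteq\bigcup_{j<n}L^j_{x_j}.$$
  Finitely many of the sets $[x^{[n]}]$ cover $X$, and the corresponding
  sets $D_{x^{[n]}}$ cover all but finitely many elements of $D$. This
  gives the other implication.

  Finally, each map $c\mapsto L^j_c$ is continuous on the compact space
  $2^\omega$. So the sets covered by a given finite set and by $m$ sets
  $L^j_c$ with $j<m$ form a compact family.
\end{proof}

A \emph{cell} is a set of the form
$$[b,d]=\{x\in[d]:x_j=b_j\mbox{ for all }j<k\},$$
where $k<\omega$, $b\in(2^\omega)^k$, $|d|>k$ and $d_j\subseteq b_j$ for
all $j<k$. Cells are perfect, and every nonempty relatively open subset of
a cell contains a cell. We define
$$I=\{Y\subseteq D:Y'\mbox{ contains no cell}\}.$$
If two closed sets cover a cell, then one of them has nonempty interior in
that cell. So $I$ is an ideal on $D$, and it contains all the sets
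$L^j_c$.

\begin{proof}[Proof of Theorem \ref{example}]
  We verify the required properties one by one.

  \emph{$I$ is tall.} Let $Y$ be infinite. By K\"onig's lemma there is
  $x\in X$ such that $Y\cap D_{x^{[n]}}$ is infinite for each $n$. Choose
  distinct $p^n\in Y\cap D_{x^{[n]}}$ and put $H=\{p^n:n\geq1\}$. Then
  $H'\subseteq\{x\}$, so $H\in I$.

  \emph{$I$ is weakly selective.} Let $Y'$ contain a cell $F$ and let $Y$
  be partitioned into sets $Y_i\in I$. Each $Y_i'\cap F$ is closed and
  nowhere dense in $F$. By the Baire category theorem there is a
  countable set $Q\subseteq F\setminus\bigcup_iY_i'$ dense in $F$. If
  $Y_*$ is obtained from $Y$ by removing finitely many pieces, then still
  $Q\subseteq Y_*'$. So, going through all pairs $(x,n)$ with $x\in Q$
  and $n\geq1$, we can choose $n$-witnesses for $x$ from pairwise
  distinct pieces. They form a set $H$ with $Q\subseteq H'$. As $H'$ is
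  closed, $F\subseteq H'$ and $H$ is positive.

  \emph{$I$ is $F_{\sigma\delta}$.} Fix $d\in D$ and $k<|d|$. It is
  enough to show that the condition
  \begin{equation}\label{pos}
    Y'\mbox{ contains a cell }[b,d]\mbox{ with }b\in(2^\omega)^k
  \end{equation}
  defines a $G_\delta$ set of $Y$'s. Let $n\geq|d|$ and let
  $\beta\in(2^n)^k$ satisfy $d_j\subseteq\beta_j$ for $j<k$. Say that
  $\beta$ is good for $Y$ if $Y'\cap[e]\neq\emptyset$ for every
  $e\succeq d$ of size $n$ whose first $k$ rows are $\beta$. Since
  $Y'\cap[e]=(Y\cap D_e)'$, this is a $G_\delta$ condition on $Y$ by
  Lemma \ref{deriv}.

  If $\beta$ is good, then so is the result of restricting its rows to
  any smaller length which is at least $|d|$. As $Y'$ is closed,
  $[b,d]\subseteq Y'$ holds if and only if $(b_j\har n)_{j<k}$ is good
  for all $n\geq|d|$. By K\"onig's lemma, (\ref{pos}) holds if and only
  if for each $n\geq|d|$ one of the finitely many $\beta\in(2^n)^k$ is
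  good for $Y$. This is a $G_\delta$ condition.

  \emph{Every positive restriction is Tukey maximal.} Let
  $[b,d]\subseteq Y'$, where $b\in(2^\omega)^k$. For $c\in2^\omega$ put
  $$Y_c=Y\cap L^k_c\in I\har Y.$$
  Let $E$ be the set of all $e\succeq d$ with $e_j\subseteq b_j$ for
  $j<k$. For $e\in E$ let $O_e$ be the set of all $c\in2^\omega$ for
  which there is $p\in Y_c$ such that
  \begin{equation}\label{off}
    p\succeq e\quad\mbox{and}\quad p_j\not\subseteq b_j
    \mbox{ for all }j<k.
  \end{equation}
  The set $O_e$ is open. It is also dense among the reals extending
  $e_k$. Indeed, given a finite $s\supseteq e_k$, take $x\in[b,e]$ with
  $s\subseteq x_k$ and an $n$-witness $p\in Y$ for $x$, where
  $n\geq|s|$. Then $p$ satisfies (\ref{off}), $s\subseteq p_k$, and every
  $c\supseteq p_k$ is in $O_e$. Therefore the set
  $$G=\{c\in2^\omega:d_k\subseteq c\mbox{ and }c\in O_e
  \mbox{ for all }e\in E\mbox{ with }e_k\subseteq c\}$$
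  is comeager among the reals extending $d_k$. In particular, it has size
  $\cont$.

  \begin{claim}
    If $c^i\in G$, $i<\omega$, are distinct and converge to $c$, then the
    set $W=\bigcup_iY_{c^i}$ is positive.
  \end{claim}
  \begin{proof}
    The set $\{x\in[b,d]:x_k=c\}$ contains a cell, so it is enough to
    show that it is contained in $W'$. Take $x$ in this set and
    $n\geq|d|$. Choose $i$ such that $c^i\neq c$ and
    $c^i\har n=c\har n$. Choose $v\in[b,d]$ such that $v^{[n]}=x^{[n]}$,
    $v_k=c^i$ and $v_j\neq x_j$ for $k<j<n$. Let $e=v^{[n']}$, where
    $n'\geq n$ is so large that $e_j\not\subseteq x_j$ for $k\leq j<n$.

    Then $e\in E$ and $e_k\subseteq c^i$. As $c^i\in G$, there is
    $p\in Y_{c^i}$ satisfying (\ref{off}). We have $x^{[n]}\preceq p$.
    Moreover, $p_j\not\subseteq x_j$ for $j<k$ by (\ref{off}), and for
    $k\leq j<n$ by the choice of $e$. So $p\in W$ is an $n$-witness for
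    $x$. Hence $x\in W'$.
  \end{proof}

  Every infinite subset of $G$ contains a convergent sequence of distinct
  points. By the Claim, the map $c\mapsto Y_c$ is finite-to-one on $G$,
  and $\{Y_c:c\in G\}$ is a strongly unbounded subset of $I\har Y$ of
  size $\cont$. So $I\har Y$ is Tukey maximal.

  By Lemma \ref{easy}, $I\har Y$ is not countably separated. The last
  assertion of the theorem now follows from Theorem \ref{ks}, since
  countable separation is preserved by countable intersections.
\end{proof}

Thus the intersection in Theorem \ref{ksint} cannot in general be made
countable, even for a tall $F_{\sigma\delta}$ ideal and even after passing
to a positive set.

\end{document}
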